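# Nonlinear instability of critical and isolated traveling waves in Hamiltonian lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy-based criterion for lattice solitary waves locates changes of spectral stability at critical points of the energy $H$ as a function of the velocity $c$. It leaves open the stability of the critical wave itself, and it does not apply to waves that exist only at isolated velocities. We prove nonlinear instability in both situations, for analytic potentials and a one-dimensional kernel. In Fermi–Pasta–Ulam lattices with long-range interactions, a supersonic wave with $H'(c_0)=0\ne H''(c_0)$ is orbitally unstable. The same holds at degenerate extrema under an explicit condition. In Klein–Gordon lattices, every transversally isolated kink or pulse with a single resonance is orbitally unstable. Nothing is assumed about the rest of the spectrum. In each case we construct an exact solution that leaves the wave at an algebraic rate.

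## I. Introduction

Solitary waves transport energy in granular chains, transmission lines and many other discrete media. Their stability has been proved for the Toda lattice [1] and for the Fermi–Pasta–Ulam (FPU) lattice in near-sonic and high-energy limits [2,3]. Outside such regimes, the main guide is the criterion of Friesecke and Pego [2], which ties a change of stability to the condition $H'(c_0)=0$.

Xu, Cuevas-Maraver, Kevrekidis and Vainchtein [4] made this criterion quantitative. They assume that $H''(c_0)\neq0$, that the generalized kernel is four-dimensional, and that the essential spectrum is negligible or removed by a weight. They then find two eigenvalues that split from zero like $|c-c_0|^{1/2}$. They also discuss longer Jordan chains and the case $H''(c_0)=0$, and folded curves $H(c)$ were treated later in [5]. These results are linear and concern $c\ne c_0$. Among the open problems in [4] is whether the criterion extends to Klein–Gordon (KG) waves with isolated velocities, such as the kinks of [6,7].

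In continuum equations, critical waves are known to be unstable under spectral or variational hypotheses [8–10]. The closest result is that of Comech, Cuccagna and Pelinovsky [9] for generalized KdV equations. It assumes that there are no nonzero eigenvalues and that the Jordan chain has length three. For isolated, or embedded, solitons, a one-sided instability was predicted in [11] and supported by a normal form analysis of linearly stable solitons in [12].

Here we prove nonlinear instability of critical lattice waves (Theorem 1) and of isolated ones (Theorem 2). When $H''(c_0)\ne0$, we need no hypothesis on the length of the Jordan chain, the essential spectrum, internal modes or the Morse index. The idea is to write the escaping solution as a Laplace integral over small *real* growth rates. The resolvent is then needed only on a short real interval, and the error is exponentially small, so it can be removed whatever the other Floquet multipliers are.

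The convolution algebra we use comes from Borel summation [13]. Deducing instability from asymptotic solutions is classical in finite dimensions [14]. The pairing of weighted and unweighted norms is due to Pego and Weinstein [15].

Section II states the hypotheses, Sec. III treats the linearized problem, and Sec. IV sets up the Laplace integrals. The theorems are derived in Secs. V and VI. Section VII gives an example and Sec. VIII lists open problems. Two auxiliary proofs are in the Appendix.

## II. Problem formulation and preliminaries

For $z=(u,p)$ consider

$$H=\sum_n\Big(\tfrac12p_n^2+V(u_n)+\tfrac12u_n(Ku)_n\Big),\qquad \dot z=J\nabla H(z),\qquad J=\begin{pmatrix}0&B\\-B^*&0\end{pmatrix}.$$

Here $K$ is a convolution with real, even, exponentially decaying coefficients and symbol $\hat K$. With $(Su)_n=u_{n+1}$, we treat two classes.

- **FPU:** $B=S-1$, $u$ is the strain, and the limiting states are $u_\pm=0$. The harmonic long-range interactions of [4] correspond to $\hat K=\sum_{j\ge1}\Lambda(j)\sin^2(jk/2)/\sin^2(k/2)$.
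- **KG:** $B=1$ and $\hat K(0)=0$. The limiting states $u_\pm$ may differ.

We assume $V(u_\pm)=V'(u_\pm)=0$, $V''(u_+)=V''(u_-)=v_0$, and $v_0+\hat K>0$ on $\mathbb R$.

Let $z_n=\phi(n-c_0t)$, $c_0>0$, be a nonconstant wave whose profile $\phi=(\phi_u,\phi_p)$ tends exponentially to $(u_\pm,0)$. We assume that $V$ is real analytic near the closure of the range of $\phi_u$. All operators act also on functions of $x\in\mathbb R$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing. Put

$$J_0=J/c_0,\qquad \psi=\nabla H(\phi),\qquad\text{so that}\quad J_0\psi=-\phi'.$$

The Hessian at $\phi$ is $\nabla^2H=H_\infty+W$, with $H_\infty=\mathrm{diag}(v_0+K,1)$ and $W=\mathrm{diag}(V''(\phi_u)-v_0,0)$. Define

$$A=J_0H_\infty,\qquad \mathcal L_\infty=\partial_x+A,\qquad \mathcal L=\mathcal L_\infty+J_0W .$$

Then $\mathcal L\phi'=0$, $\mathcal L^*\psi=0$ and $\langle\psi,\phi'\rangle=0$.

The symbol of $\mathcal L_\infty$ is skew-Hermitian for the inner product given by $H_\infty$. Its eigenvalues are $i\Omega_\pm$, where $\Omega_\pm=k\mp\omega(k)/c_0$. Here $\omega=2\sin(k/2)\sqrt{v_0+\hat K}$ for FPU and $\omega=\sqrt{v_0+\hat K}$ for KG. Our first hypothesis is:

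**(R)** FPU: the wave is supersonic, $\sup_k|\omega(k)/k|<c_0$. KG: the equation $\omega(k)=c_0k$ has exactly one positive root $k_0$, and it is simple.

Thus the real zeros of $\Omega_\pm$ form the set $\Sigma=\{0\}$ or $\Sigma=\{\pm k_0\}$, and each vanishing branch has positive slope there. Let $d(k)=\mathrm{dist}(k,\Sigma)$, and let $\delta_0=1$ for FPU and $\delta_0=k_0/10$ for KG.

Fix $a>0$ small, so that in particular $K$, $W$, $\psi$ and $\phi'$ decay faster than $e^{-5a|x|}$. We use

$$X=\{w:e^{ax}w\in H^1\},\qquad E=\{w:\cosh(2ax)w\in H^1\}.$$

Note that $W$ maps $X$ into $E$, and that $H^1$ and $W^{1,\infty}$ act by multiplication on $H^1$, $X$ and $E$. Our second hypothesis is:

**(N)** The kernel of $\mathcal L$ in $X$ is spanned by $\phi'$.

For FPU this is equivalent to the condition on the $L^2$ kernel assumed in [4], as shown after Lemma 1.

Let $\mathcal O=\{\phi(\cdot-\theta)|_{\mathbb Z}:\theta\in\mathbb R\}$ be the orbit of the wave. It contains no equilibrium and does not return to itself, since $\phi$ is neither constant nor periodic. Localization and periodicity modulo shifts then give

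$$\|\phi(\cdot-\theta)-\phi(\cdot-\theta')\|_{\ell^\infty}\ge C^{-1}\min(1,|\theta-\theta'|).\tag{1}$$

In particular, $\mathcal O$ is closed in $\ell^\infty$.

By an **ancient solution** we mean a solution on $(-\infty,0]$ that does not lie on $\mathcal O$ but whose $\ell^2$ distance to $\mathcal O$ tends to zero as $t\to-\infty$. Its existence implies orbital instability. Indeed, its values at early times are arbitrarily $\ell^2$-close to $\mathcal O$, and they all evolve to one state at positive $\ell^\infty$ distance from $\mathcal O$.

## III. The linearized problem near the origin

**Lemma 1.** *There is $\lambda_1>0$ such that $\mathcal R_0(\lambda)=(\lambda-\mathcal L_\infty)^{-1}$ is analytic on $X$ for $|\lambda|\le\lambda_1$ and gains one derivative. For $0<\lambda\le\lambda_1$ it agrees on $X\cap H^1$ with the resolvent on $H^1$, and*

$$\|\mathcal R_0g\|_{H^1}\le \frac C\lambda\|g\|_{H^1},\qquad \|\mathcal R_0g\|_{H^1}\le \frac{C}{\sqrt\lambda}\sup_{d(k)\le\delta_0}|\hat g(k)|+C\|g\|_{H^1}.\tag{2}$$

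*For FPU, moreover, $\|\mathcal R_0J_0g\|_{H^1}\le C\|g\|_{H^1}$. Also $T_\zeta=(\partial_x+(1+\zeta)A)^{-1}J_0$ is analytic in small $\zeta$ on $E$ and on $H^1$, and gains one derivative.*

*Proof.* The symbol of $\lambda-\mathcal L_\infty$ has determinant $(\lambda-i\Omega_+)(\lambda-i\Omega_-)$. Consider the strip $0\le\operatorname{Im}k\le a$. Away from $\Sigma$, both factors are comparable to $1+|k|$ in modulus. Near a zero of a branch $\Omega$, positivity of the slope gives

$$\operatorname{Re}(\lambda-i\Omega)\ge\operatorname{Re}\lambda+C^{-1}\operatorname{Im}k.$$

So the determinant does not vanish on $\operatorname{Im}k=a$ for small $|\lambda|$, nor in the whole strip for small $\lambda>0$. The first assertions follow from the Paley–Wiener theorem.

For real $k$, the symbol of $\mathcal R_0$ is bounded by $C/(\lambda+d(k))$, which gives (2). For FPU the symbol of $J_0$ vanishes at $k=0$. This gives the bound on $\mathcal R_0J_0$, and it makes the symbol of $T_\zeta$ analytic and $O((1+|k|)^{-1})$ for $|\operatorname{Im}k|\le2a$. ∎

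For FPU, a kernel element of $\mathcal L$ in either $X$ or $L^2$ satisfies $w=-T_0Ww\in E$. This proves the equivalence claimed after (N).

We need one fact about Floquet multipliers. Let $U(\theta,\theta')$ be the propagator on $\ell^2$ of

$$dy/d\theta=J_0\nabla^2H(\phi(\cdot-\theta))\,y,\tag{3}$$

and let $\mathcal U=SU(1,0)$ be the monodromy operator. By Duhamel's formula, $\mathcal U-Se^{A}$ is compact, and $Se^A$ is unitary in the energy norm. By the analytic Fredholm theorem, **the spectrum of $\mathcal U$ outside the unit circle is discrete**.

To remove the kernel, set

$$l(w)=\frac{\langle\phi',w\rangle}{\|\phi'\|_{L^2}^2},\qquad \chi=\frac{J_0\phi'}{\|\phi'\|_{L^2}^2},\qquad \tilde{\mathcal L}w=\mathcal Lw-l(w)\chi .$$

Then $l(\phi')=\langle\psi,\chi\rangle=1$. On $X$, the operator $\tilde{\mathcal L}$ is a relatively compact perturbation of $\mathcal L_\infty$. It is injective: pairing $\tilde{\mathcal L}w=0$ with $\psi$ gives $l(w)=0$, and then (N) gives $w=0$. Hence $\mathcal R(\lambda)=(\lambda-\tilde{\mathcal L})^{-1}$ is analytic on $X$ near $\lambda=0$. Define

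$$w_1=\tilde{\mathcal L}^{-1}\phi',\qquad v_\lambda=-\mathcal R(\lambda)\phi'=w_1-\lambda\mathcal R(\lambda)w_1,\qquad b(\lambda)=\langle\psi,v_\lambda\rangle.\tag{4}$$

Pairing the equation for $v_\lambda$ with $\psi$ gives $l(v_\lambda)=-\lambda b(\lambda)$. In particular, $\mathcal Lw_1=\phi'$. For $\lambda>0$ we have $v_\lambda\in H^2$, because

$$v_\lambda=\mathcal R_0g_\lambda,\qquad g_\lambda=-\phi'+J_0Wv_\lambda-l(v_\lambda)\chi\in E.\tag{5}$$

If $b(\lambda)=0$ with $\lambda>0$, then $e=\phi'+\lambda v_\lambda$ satisfies $\mathcal Le=\lambda e$ and $l(e)=1$. The solution $e^{\lambda\theta}e(n-\theta)$ of (3) shows that $e^\lambda$ is a multiplier. By discreteness, $b\not\equiv0$, so

$$b(\lambda)=\beta\lambda^\kappa+O(\lambda^{\kappa+1}),\qquad \beta\ne0,\quad\kappa\ge0.$$

The Taylor coefficients of $b$ are $\langle\psi,\tilde{\mathcal L}^{-j}\phi'\rangle$, $j\ge1$. Thus the Jordan chain of $\mathcal L$ at zero in $X$ has length $\kappa+2$.

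For FPU, the first two coefficients are explicit. Write $M(c)$ and $P(c)$ for the total strain and momentum of the wave with velocity $c$.

**Lemma 2.** *In the FPU class, $\phi$ lies on an analytic curve $\phi_\zeta\in E$ of waves with velocity $c=c_0/(1+\zeta)$, locally unique up to translation, and $\partial_\zeta\phi_\zeta|_{\zeta=0}=w_1$. Moreover, $b(0)=-c_0H'(c_0)$. If $H'(c_0)=0$, then*

$$b'(0)=c_0^3M'(c_0)P'(c_0).$$

*Proof.* Consider the equation $z'+(1+\zeta)J_0\nabla H(z)=l(z-\phi)\chi$. It is equivalent to

$$z+T_\zeta\Big[(1+\zeta)(\nabla H(z)-H_\infty z)-l(z-\phi)\,\phi'/\|\phi'\|_{L^2}^2\Big]=0.$$

The derivative at $(\zeta,z)=(0,\phi)$ is the identity plus a compact operator, and it is injective because $\tilde{\mathcal L}$ is. The implicit function theorem gives $\phi_\zeta$. Pairing the equation with $\nabla H(\phi_\zeta)$ gives $l(\phi_\zeta-\phi)=0$, so $\phi_\zeta$ is a wave. Differentiating in $\zeta$ identifies $w_1$.

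Averaging the conserved energy over one period gives $H(c)=\mathcal E(\phi_\zeta)$, where $\mathcal E(z)=\int(\frac12p^2+V(u)+\frac12uKu)\,dx$. Since $\partial_\zeta=-c_0\partial_c$ at $\zeta=0$, the formula for $b(0)$ follows.

Now let $b(0)=0$. Then $w_2=\tilde{\mathcal L}^{-1}w_1$ satisfies $\mathcal Lw_2=w_1$, and $b'(0)=\langle\psi,w_2\rangle$. Write $w_1=(u_1,p_1)$ and put

$$\psi_1(x)=c_0\Big(\sum_{j\ge0}p_1(x-j),\ \sum_{j\ge1}u_1(x-j)\Big).$$

This function is bounded, is $O(e^{2ax})$ as $x\to-\infty$, and satisfies $J_0\psi_1=w_1$. The identity $J_0\mathcal L^*=-\mathcal LJ_0$ gives $J_0(\mathcal L^*\psi_1-\psi)=0$. The kernel of $J_0$ consists of periodic functions, so $\mathcal L^*\psi_1=\psi$. Hence

$$b'(0)=\langle\psi_1,w_1\rangle=c_0\int u_1(x)\sum_{j\in\mathbb Z}p_1(x+j)\,dx .$$

By conservation of momentum, the sum equals $-c_0P'(c_0)$ for every $x$. Finally, $\int u_1=-c_0M'(c_0)$. ∎

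This is the lattice counterpart of known formulas for KdV-type equations [9,16].

## IV. Slowly growing solutions as Laplace integrals

We use the position $\theta$ of the wave as the time variable. Set $z_n=(\phi+v)(n-\theta,\theta)$ and $dt=(1+\zeta(\theta))\,d\theta/c_0$. The lattice equation holds if

$$(\partial_\theta-\partial_x)v-\phi'=(1+\zeta)J_0\nabla H(\phi+v).\tag{6}$$

We seek $\zeta$ and $v$ in the form

$$f^\flat(\theta)=\int_0^{\lambda_0}e^{\lambda\theta}f(\lambda)\,d\lambda,\qquad\theta<0,$$

with $\lambda_0$ small. For a Banach space $Y$ and $\alpha>0$, let $\mathbb A_\alpha(Y)$ consist of the continuous functions $f:(0,\lambda_0]\to Y$ with

$$\|f\|_{\alpha,Y}=\Gamma(\alpha)\sup_\lambda\lambda^{1-\alpha}\|f(\lambda)\|_Y<\infty .$$

We say that $f$ has **order** $\alpha$ in $Y$. Then $\|f^\flat(\theta)\|\le\|f\|_\alpha|\theta|^{-\alpha}$. For the convolution $(f*g)(\lambda)=\int_0^\lambda f(\mu)g(\lambda-\mu)\,d\mu$, the beta integral gives the first of the bounds

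$$\|f*g\|_{\alpha+\alpha'}\le\|f\|_\alpha\|g\|_{\alpha'},\qquad \|f\|_\alpha\le\frac{\Gamma(\alpha)}{\Gamma(\alpha')}\lambda_0^{\alpha'-\alpha}\|f\|_{\alpha'}\quad(\alpha'\ge\alpha).\tag{7}$$

From now on, **products of the unknowns are convolutions**, while $\lambda$, $b(\lambda)$ and the resolvents act pointwise. Multiplication by $\lambda$ represents $\partial_\theta$. It raises the order by one and obeys the Leibniz rule.

Analytic maps are applied to the unknowns through their Taylor series. The factor $1/\Gamma(\alpha')$ in (7) makes these series converge, and the resulting maps are Lipschitz on bounded sets. All constants are independent of $\lambda_0$. Hence any gain in order yields a small factor as $\lambda_0\to0$.

Both of our problems reduce to the following scalar equation.

**Lemma 3.** *Let $j\ge1$ and $m\ge2$ be integers, let $\delta>0$, and let $\beta\gamma\ne0$. Suppose that $m$ is even or $\beta\gamma<0$. Define $\alpha$, a real number $s$, and $\zeta_0$ by*

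$$\alpha=\frac j{m-1},\qquad \gamma s^{m-1}=-\beta\,\alpha(\alpha+1)\cdots(\alpha+j-1),\qquad \zeta_0=\frac{s\lambda^{\alpha-1}}{\Gamma(\alpha)}.$$

*The following holds for all but finitely many $\sigma\in(0,\delta)$. Let $\rho$ map the unit ball of $\mathbb A_{\alpha+\sigma}(\mathbb R)$ into $\mathbb A_{m\alpha+\delta}(\mathbb R)$, and be bounded and Lipschitz uniformly in $\lambda_0$. Then, for small $\lambda_0$, the equation*

$$\beta\lambda^j\zeta+\gamma\zeta^m=\rho(\eta),\qquad\zeta=\zeta_0+\eta,\tag{8}$$

*has a solution $\eta$ in that ball.*

A solution in the convolution sense produces a true solution of the lattice.

**Proposition 4.** *Let $\zeta=\zeta_0+\eta$ be as above, and let $v\in\mathbb A_\nu(H^1)$ with $\max(0,\alpha-1)<\nu\le\alpha$. Suppose that (6) holds with $\partial_\theta$ replaced by $\lambda$. Then there are an ancient solution $z(t)$ and a function $\theta(t)$ such that, as $t\to-\infty$,*

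$$\|z(t)-\phi(\cdot-\theta(t))\|_{\ell^2}=O(|t|^{-\nu}),\qquad \dot\theta(t)-c_0\sim-c_0s\,(c_0|t|)^{-\alpha}.\tag{9}$$

Both proofs are in the Appendix.

## V. Instability at a critical velocity

Consider the FPU class with $H'(c_0)=0$, so that $\kappa\ge1$. Let $m\ge2$ be the order of the first nonvanishing derivative of $H$ at $c_0$. Then

$$\mathcal E(\phi_\zeta)-\mathcal E(\phi)=\gamma\zeta^m+O(\zeta^{m+1}),\qquad \gamma=(-c_0)^mH^{(m)}(c_0)/m!.$$

Suppose that $m=2$ or $\kappa=1$, and that $m$ is even or $\beta\gamma<0$. We use the notation of Lemma 3 with $j=\kappa$ and $\delta=\min(1,\alpha)$.

### A. The radiated field

Write $\phi+v=\phi_\zeta+w$, and add the term $-l(w)\chi$ to the right side of (6). We will show below that this term vanishes. The modified equation is

$$(\lambda-\tilde{\mathcal L})w=-\lambda(\phi_\zeta-\phi)+J_0G,\tag{10}$$

where

$$G=(1+\zeta)\big[\nabla H(\phi_\zeta+w)-\nabla H(\phi_\zeta)\big]-\nabla^2H(\phi)w .$$

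For given $\eta$, we solve it in the norm $\|w\|_{\alpha+1,X}+\|w\|_{\alpha+1/2,H^1}$.

First let $g\in\mathbb A_{\alpha+1}(E)$ and $G$ be given, and put $w=\mathcal R(g+J_0G)$. Then

$$\|w\|_{\alpha+1,X}\le C\big(\|g\|_{\alpha+1,E}+\|G\|_{\alpha+1,X}\big).$$

Also $w=\mathcal R_0\,[g+J_0Ww-l(w)\chi+J_0G]$, and the first three terms in the bracket have order $\alpha+1$ in $E$. Lemma 1 therefore gives

$$\|w\|_{\alpha+1/2,H^1}\le C\big(\|g\|_{\alpha+1,E}+\|w\|_{\alpha+1,X}+\|G\|_{\alpha+1/2,H^1}\big).$$

In (10), the source $g=-\lambda(\phi_\zeta-\phi)$ has order $\alpha+1$ in $E$. Every term of $G$ contains a factor $w$ and at least one further factor $\zeta$ or $w$. So $G$ has order $2\alpha+1$ in $X$ and $2\alpha+\frac12$ in $H^1$, a gain of $\alpha$ in each norm. For small $\lambda_0$, the contraction principle gives a solution $w$ that is bounded and Lipschitz in $\eta$.

### B. The energy balance

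We determine $\eta$ from the condition

$$\mathcal E(\phi_\zeta+w)=\mathcal E(\phi).\tag{11}$$

This condition removes the added term. To see this, put $Z=\phi_\zeta+w$. The identities $\langle\nabla H(Z),\partial_xZ\rangle=0$ and $\langle\nabla H(Z),J_0\nabla H(Z)\rangle=0$ hold between power series, hence also in the convolution algebra. By the Leibniz rule,

$$\lambda\big(\mathcal E(Z)-\mathcal E(\phi)\big)=-\langle\nabla H(Z),\chi\rangle\,l(w).$$

The factor $\langle\nabla H(Z),\chi\rangle$ equals $1$ plus a term of positive order, so it is invertible for small $\lambda_0$. Thus (11) implies $l(w)=0$, and (6) holds.

We now expand (11). The terms at least quadratic in $w$ have order $2\alpha+1$, by the $H^1$ bound. The term $\langle\nabla H(\phi_\zeta)-\psi,w\rangle$ has the same order, by the bound in $X$. By (10), $w=-\lambda\zeta\,\mathcal Rw_1$ up to order $2\alpha+1$ in $X$. Since $b(0)=0$, formula (4) gives $\langle\psi,w\rangle=b(\lambda)\zeta$ up to order $2\alpha+1$.

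Hence (11) has the form (8), with a remainder that is Lipschitz in $\eta$ and has order

$$\min\{2\alpha+1,\ (m+1)\alpha,\ \alpha+\kappa+1\}.$$

If $m=2$, then $\alpha=\kappa$ and this order is $m\alpha+1$. If $\kappa=1$, then $m\alpha=\alpha+1$ and $\alpha\le1$, so it is $m\alpha+\alpha$. In both cases Lemma 3 applies, and so does Proposition 4 with $\nu=\alpha$. Expressing the conditions on $\kappa$ and $\beta\gamma$ through Lemma 2, we arrive at the first main result.

**Theorem 1.** *Let $\phi$ be an FPU wave satisfying (R), (N) and $H'(c_0)=0$. Suppose that one of the following holds.*

1. *$H''(c_0)\ne0$.*
2. *$M'(c_0)P'(c_0)\neq0$, the first nonvanishing derivative of $H$ at $c_0$ has finite order $m$, and either $m$ is even or $H^{(m)}(c_0)M'(c_0)P'(c_0)>0$.*

*Then $\phi$ is orbitally unstable. There is an ancient solution satisfying (9) with $\nu=\alpha=\kappa/(m-1)$, where $m=2$ in the first case and $\kappa=1$ in the second. If $H''$ and $M'P'$ are both nonzero at $c_0$, its velocity satisfies*

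$$\dot\theta(t)-c_0\sim\frac{2c_0M'(c_0)P'(c_0)}{H''(c_0)\,|t|}.$$

**Remark.** The function $b$ can be defined for each nearby wave. It is analytic in $c$ and equals $-cH'(c)$ at $\lambda=0$. If $H''(c_0)\neq0$, its small zeros therefore satisfy $\beta\lambda^\kappa\sim c_0H''(c_0)(c-c_0)$, and positive zeros give real multipliers. For $\kappa=2$ this has the square-root form found in [4]. For $\kappa=1$ it is the transition described by Pego and Weinstein [16]. Theorem 1 covers every value of $\kappa$.

## VI. Instability of isolated waves

We turn to the KG class. If $\phi$ belonged to a smooth family of localized waves parameterized by $c$, then $w_1$ would be localized. We assume the transversal alternative, in which a change of velocity creates a tail at first order:

**(T)** $w_1\notin L^2$.

### A. The radiated power

Let $N(w)=\nabla H(\phi+w)-\psi-\nabla^2Hw$. Its quadratic part is $N_2(w)=(\frac12V'''(\phi_u)w_u^2,\,0)$. Define

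$$Q=-\langle\phi',\nabla^2Hw_1+N_2(w_1)\rangle .$$

We claim that $Q>0$. Pair the equation $(\lambda-\mathcal L)v_\lambda=-\phi'-l(v_\lambda)\chi$ with $\nabla^2Hv_\lambda$ and integrate by parts. Since $v_\lambda\to w_1$ in $X$ and $l(v_\lambda)\to0$, this gives

$$Q=\lim_{\lambda\downarrow0}\lambda\langle\nabla^2Hv_\lambda,v_\lambda\rangle=\lim_{\lambda\downarrow0}\lambda\langle H_\infty v_\lambda,v_\lambda\rangle .$$

Let $\Pi_\pm(k)$ be the eigenprojections of the symbol of $\mathcal L_\infty$, and let $|\cdot|$ denote the energy norm. In (5) we have $g_\lambda\to g_0$ in $E$. Plancherel's theorem yields

$$Q=\lim_{\lambda\downarrow0}\frac1{2\pi}\sum_\pm\int\frac{\lambda\,|\Pi_\pm\hat g_\lambda|^2}{\lambda^2+\Omega_\pm^2}\,dk=\frac12\sum_\pm\frac{|\Pi_\pm\hat g_0|^2}{\Omega_\pm'}\bigg|_{k=\pm k_0}.$$

If this vanished, the poles of the transform of $w_1=\mathcal R_0(0)g_0$ at $\pm k_0$ would be removable, and $w_1$ would lie in $L^2$. So (T) gives $Q>0$.

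### B. The radiated field

We use the notation of Lemma 3 with $j=\kappa+1$, $m=2$, $\gamma=Q$ and $\delta=\frac14$. Thus $\alpha=\kappa+1\ge1$. Put $v=w$ and again add $-l(w)\chi$ to (6):

$$(\lambda-\tilde{\mathcal L})w=-\zeta\phi'+F,\qquad F=\zeta Aw+\zeta J_0Ww+(1+\zeta)J_0N(w).\tag{12}$$

We measure the solution and the source by

$$\|w\|_*=\|w\|_{\alpha,X}+\|w\|_{\alpha-1/2,H^1}+\|(\lambda-\mathcal L_\infty)w\|_{\alpha,H^1},$$

$$[g]=\|g\|_{\alpha,X}+\|g\|_{\alpha,H^1}+\|\mathcal R_0g\|_{\alpha-1/2,H^1}.$$

By (2), $[g]\le C\|g\|_{\alpha,E}$.

When $\alpha=1$, the term $\zeta_0Aw$ is not a small perturbation, because it describes a logarithmic phase drift of the radiation. We keep it in the linear part. Set $\zeta_*=\zeta_0$ if $\alpha=1$, and $\zeta_*=0$ otherwise.

*Linear estimate.* We claim that the solution of $(\lambda-\tilde{\mathcal L})w-\zeta_*Aw=g$ satisfies $\|w\|_*\le C[g]$. For small $\lambda_0$, a Neumann series gives $w$ with $\|w\|_{\alpha,X}\le C[g]$. Then

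$$(\lambda-\mathcal L_\infty)w-\zeta_*Aw=\tilde g:=g+J_0Ww-l(w)\chi,\qquad[\tilde g]\le C[g].$$

This proves the claim if $\zeta_*=0$.

If $\alpha=1$, then $\zeta_0$ is the constant $s$, and $y(\lambda)=\int_0^\lambda w$ solves $y'=s\mathcal R_0Ay+\mathcal R_0\tilde g$. Hence

$$y(\lambda)=\int_0^\lambda\exp\Big(s\int_\mu^\lambda\mathcal R_0(\xi)A\,d\xi\Big)\mathcal R_0(\mu)\tilde g(\mu)\,d\mu .$$

This identity holds in $X$, and by Lemma 1 we may evaluate the integrand in $H^1$. There the exponential is a Fourier multiplier that is normal for the energy inner product. Its eigenvalues are

$$\exp\Big(\mp\frac{is\omega}{c_0}\int_\mu^\lambda\frac{d\xi}{\xi-i\Omega_\pm}\Big).$$

The imaginary part of the integral is at most $\pi/2$ in modulus, so the multiplier is uniformly bounded. Thus $y$ has order $\frac32$ in $H^1$. The claim follows from $(\lambda-\mathcal L_\infty)w=\tilde g+sAy$ and (2).

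*Nonlinear estimates.* Let $\|w\|_*$ be bounded. Splitting the Fourier integral at $d(k)=\lambda^{1/2}$ and applying Cauchy–Schwarz gives

$$\int(1+|k|)|\hat w|\,dk\le C\lambda^{1/4}\|w\|_{H^1}+C\lambda^{-1/4}\|(\lambda-\mathcal L_\infty)w\|_{H^1}.$$

So $w$ has order $\alpha-\frac14$ in $W^{1,\infty}$, and $F$ has order $2\alpha-\frac14\ge\alpha+\frac34$ in $X$. In $H^1$, the terms of $F-\zeta_*Aw$ have at least the following orders.

| Term | Order in $H^1$ | Order after applying $\mathcal R_0$ |
|---|---|---|
| $(\zeta-\zeta_*)Aw$ | $\alpha+\frac12+\sigma$ | $\alpha-\frac12+\sigma$ |
| $\zeta J_0Ww$, $\ \zeta J_0N(w)$, $\ J_0(N-N_2)(w)$ | $\alpha+1$ | $\alpha$ |
| $J_0N_2(w)$ | $\alpha+\frac14$ | $\alpha$ |

All entries but the last follow from (7), $\alpha\ge1$ and the first bound in (2). For the last one, the second bound in (2) shows that it suffices to prove that $\sup_{d(k)\le\delta_0}|\widehat{N_2(w)}|$ has order $\alpha+\frac12$.

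Write $w_u=u^\circ+u^\bullet$, where $u^\circ$ contains the frequencies with $d\le\delta_0$. Then $u^\bullet$ has order $\alpha$ in $L^2$. So products containing $u^\bullet$ have order $2\alpha-\frac12\ge\alpha+\frac12$ in $L^1$.

For $d(k)\le\delta_0$, the frequencies of $f=e^{-ikx}(u^\circ)^2$ lie within $3\delta_0$ of $\{\pm k_0,\pm3k_0\}$, away from zero. Hence $f$ has a primitive, obtained by convolution in $x$ with a fixed Schwartz function, that is bounded by $C\|f\|_{L^\infty}$. Integration by parts gives

$$\Big|\int V'''(\phi_u)f\,dx\Big|\le C\|\partial_xV'''(\phi_u)\|_{L^1}\|f\|_{L^\infty}.$$

The right side also has order $2\alpha-\frac12$, as required.

These estimates are multilinear, so they apply to differences as well. Each component of $[F-\zeta_*Aw]$ gains at least $\sigma$. For small $\lambda_0$, (12) therefore has a solution $w$ that is bounded in $\|\cdot\|_*$ and Lipschitz in $\eta$.

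### C. The energy balance

Pairing (12) with $\psi$ and using $J_0\psi=-\phi'$ gives

$$\lambda\langle\psi,w\rangle+l(w)=\langle\phi',\,\zeta\nabla^2Hw+(1+\zeta)N(w)\rangle .$$

We have $w(\lambda)=\zeta(\lambda)v_\lambda+\mathcal RF$. Hence $w-\zeta w_1$ has order $\alpha+\frac34$ in $X$. Pairing with $\phi'$ is bounded on products of two elements of $X$. Up to order $2\alpha+\frac34$, the right side therefore equals $-Q\zeta^2$, and $\lambda\langle\psi,w\rangle$ equals $\beta\lambda^{\kappa+1}\zeta$.

The condition $l(w)=0$ thus reads

$$\beta\lambda^{\kappa+1}\zeta+Q\zeta^2=\rho(\eta),$$

with $\rho$ Lipschitz and of order $2\alpha+\frac34$. Lemma 3 and Proposition 4, with $\nu=\alpha-\frac12$, give the second main result.

**Theorem 2.** *Every KG kink or pulse satisfying (R), (N) and (T) is orbitally unstable. There is an ancient solution satisfying (9) with $\alpha=\kappa+1$ and $\nu=\kappa+\frac12$. If $H_*':=-\langle\psi,w_1\rangle/c_0$ is nonzero, then*

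$$\dot\theta(t)-c_0\sim-\frac{c_0H_*'}{Q\,|t|}.$$

By Lemma 2, $H_*'$ is the natural replacement for $H'(c_0)$. This answers the question in [4] for these waves. The energy slope can still be defined, and its sign fixes the direction in which the velocity drifts, but the wave is unstable for either sign.

## VII. Examples

Both models computed in [4] have analytic potentials, and their supersonic waves satisfy (R). Granting (N) and the nonzero values of $H''(c_0)$ reported there, Theorem 1 shows that all four threshold waves in that paper are nonlinearly unstable.

We now give an example in which every hypothesis is proved.

**Corollary 5.** *Let $K=0$ and $V'(u)=u+\varepsilon^2f(u)$ with $f(u)=u^3+u^7$. For small $\varepsilon>0$, this FPU lattice has a solitary wave at a local maximum of $H(c)$ that is orbitally unstable.*

*Proof.* We use the scaling of [2]. Put $c^2=1+\varepsilon^2\mu$ and $\phi_u(x)=\Phi(\varepsilon x)$. The profile equation becomes $\Phi=\mathcal M_\varepsilon f(\Phi)$, where $\mathcal M_\varepsilon$ has symbol

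$$\frac{\varepsilon^2\operatorname{sinc}^2(\varepsilon k/2)}{1-\operatorname{sinc}^2(\varepsilon k/2)+\varepsilon^2\mu}\longrightarrow\frac1{\mu+k^2/12}.$$

For $\mu$ in a compact subset of $(0,\infty)$, the convergence is uniform in a strip around the real axis, together with the $\mu$-derivative. Indeed, Taylor expansion applies for $|k|\le\varepsilon^{-1/4}$, and both symbols are $O(\varepsilon^{1/2})$ elsewhere.

The limit equation $\Phi''/12=\mu\Phi-f(\Phi)$ has a positive even pulse $\Phi_\mu$, whose linearization has kernel spanned by $\Phi_\mu'$. The implicit function theorem on even functions gives exponentially localized lattice waves. Condition (N) holds because the dimension of the kernel cannot increase under a small perturbation.

The profile equation gives $\int\phi_p^2=\int\phi_uV'(\phi_u)$, so $\varepsilon H\to\int\Phi_\mu^2$. Also $\varepsilon M\to\int\Phi_\mu$ in $C^1$ as a function of $\mu$. The amplitude $q$ of $\Phi_\mu$ satisfies $12\mu=6q^2+3q^6$, and the first integral yields

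$$\int\Phi_\mu^j=2q^{j-1}\int_0^1\frac{\xi^{j-1}\,d\xi}{\sqrt{6(1-\xi^2)+3q^4(1-\xi^6)}}.$$

For $j=2$ this is positive and tends to zero as $q\to0$ and as $q\to\infty$. So for small $\varepsilon$, the analytic nonconstant function $H$ has an interior maximum, which has finite even order.

For $j=1$ the $q$-derivative is negative. Hence $|M'(c)|\ge C^{-1}\varepsilon^{-3}$, while $M=O(\varepsilon^{-1})$. Multiplying $-c\phi_u'=B\phi_p$ by $x$ and integrating gives $P=-cM$. Thus $M'P'\ne0$, and the second case of Theorem 1 applies. ∎

## VIII. Concluding remarks and future challenges

The energy criterion describes eigenvalues on either side of a critical velocity. We have shown that the critical wave is itself nonlinearly unstable, and that the same is true of transversally isolated waves. In both cases, the escape is governed by a scalar energy balance that involves the resolvent only near zero. Several questions remain.

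- Theorem 1 does not cover the simultaneous degeneracy $H''=M'P'=0$, or inflection points with $H^{(m)}M'P'<0$.
- Conditions (N) and (T) are hypotheses in Theorem 2. We have not verified them for the particular kinks of [6,7]. Kinks with several resonances, and nanoptera, are not treated.
- The method uses analyticity of $V$ and exponential decay of the interactions. Nonsmooth potentials and power-law couplings require other arguments.
- We have not determined the final state of the escaping solutions.

## Appendix: Proofs of the auxiliary results

### A. Proof of Lemma 3

By the beta integral, $\beta\lambda^j\zeta_0+\gamma\zeta_0^m=0$. Also $\zeta_0^{m-1}\eta=s^{m-1}I^j\eta$, where $I\eta=\int_0^\lambda\eta$. So (8) becomes

$$\beta\lambda^j\eta+m\gamma s^{m-1}I^j\eta=f,\tag{13}$$

where $f$ is $\rho(\eta)$ plus terms at least quadratic in $\eta$. The order of $f$ is at least $m\alpha+\min(\delta,2\sigma)$, which exceeds $m\alpha+\sigma$. By the contraction principle, it suffices to find a right inverse for (13) from $\mathbb A_{m\alpha+\sigma}$ to $\mathbb A_{\alpha+\sigma}$ that is bounded uniformly in $\lambda_0$.

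In terms of $y=I^j\eta$, equation (13) is the Euler equation

$$\beta\prod_{i=1}^j(\lambda\partial_\lambda-r_i)\,y=f,$$

with fixed complex roots $r_i$. Put $r=m\alpha+\sigma-1$, and exclude the finitely many $\sigma$ for which $r=\operatorname{Re}r_i$. Invert each factor by

$$f\mapsto\lambda^{r_i}\int_0^\lambda\mu^{-r_i-1}f\,d\mu\quad(\operatorname{Re}r_i<r),\qquad f\mapsto-\lambda^{r_i}\int_\lambda^{\lambda_0}\mu^{-r_i-1}f\,d\mu\quad(\operatorname{Re}r_i>r).$$

These maps preserve the bound $O(\lambda^r)$, with constants independent of $\lambda_0$. Taking the real part, we obtain a solution with $y^{(i)}=O(\lambda^{r-i})$ for $0\le i\le j$. Since $r-j+1=\alpha+\sigma>0$, the derivatives of order below $j$ vanish at zero. Hence $\eta=y^{(j)}$ satisfies $I^j\eta=y$ and has order $\alpha+\sigma$. ∎

### B. Proof of Proposition 4

*The approximate solution.* Equation (6) shows that $v\in\mathbb A_\nu(H^2)$. Its right side is an analytic map of $f=(\zeta,v)\in\mathbb R\times H^1$ into $H^1$. Its Taylor terms $\mathcal F_n$ satisfy $\|\mathcal F_n\|\le Cr^{-n}$ for some $r>0$.

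The difference $\mathcal F_n(f^\flat)-(\mathcal F_n(f))^\flat$ is an $n$-fold Laplace integral over the region where the sum of the variables exceeds $\lambda_0$. Its norm is therefore at most

$$Ce^{\lambda_0\theta/2}\Big(r^{-1}\int_0^{\lambda_0}e^{\lambda\theta/2}\|f(\lambda)\|\,d\lambda\Big)^n.$$

This is summable for large negative $\theta$. Thus $(\zeta^\flat,v^\flat)$ solves (6) up to an error $O(e^{\lambda_0\theta/2})$ in $H^1$.

Restriction to $\mathbb Z-\theta$ maps $H^1$ into $\ell^2$ uniformly in $\theta$. Hence $z^{\rm ap}_n(\theta)=(\phi+v^\flat)(n-\theta,\theta)$ solves

$$dz/d\theta=(1+\zeta^\flat)J_0\nabla H(z)\tag{14}$$

up to an error $O(e^{\lambda_0\theta/2})$ in $\ell^2$.

*The correction.* By discreteness, we can choose $\epsilon\in(0,\lambda_0/2)$ so that the circle of radius $e^\epsilon$ avoids the spectrum of $\mathcal U$. Let $\Pi_{\rm in}(\theta)$ and $\Pi_{\rm out}(\theta)$ be the spectral projections for its interior and exterior, transported by (3). The operator

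$$(\mathcal Gg)(\theta)=\int_{-\infty}^\theta U(\theta,\theta')\Pi_{\rm in}(\theta')g(\theta')\,d\theta'-\int_\theta^{\theta_0}U(\theta,\theta')\Pi_{\rm out}(\theta')g(\theta')\,d\theta'$$

solves (3) with forcing $g$. It is bounded, uniformly in $\theta_0$, in the norm $\sup_{\theta\le\theta_0}e^{-\epsilon\theta}\|g(\theta)\|_{\ell^2}$.

Substituting $z=z^{\rm ap}+y$ into (14) gives (3) with two forcing terms. The first is the residual, whose norm is $O(e^{(\lambda_0/2-\epsilon)\theta_0})$. The second vanishes at $y=0$ and has Lipschitz constant $O(|\theta_0|^{-\nu}+e^{\epsilon\theta_0})$ on the unit ball. For large negative $\theta_0$, the contraction principle gives an exact solution with $y=O(e^{\epsilon\theta})$.

The change of time $dt=(1+\zeta^\flat)\,d\theta/c_0$ turns it into a solution of the lattice. Since $\zeta^\flat\sim s|\theta|^{-\alpha}$, the estimates (9) follow.

*The solution is not the wave.* Suppose that it lies on $\mathcal O$. Then (14) gives $z=\phi(\cdot-\theta-\varphi(\theta))$ with $\varphi'=\zeta^\flat$. By (1) and (9), $\varphi=O(|\theta|^{-\nu})$. On the other hand, $|\varphi(2\theta)-\varphi(\theta)|$ is comparable to $|\theta|^{1-\alpha}$. This contradicts $\nu>\alpha-1$. ∎

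## References

1. T. Mizumachi and R. L. Pego, Nonlinearity **21**, 2099 (2008).
2. G. Friesecke and R. L. Pego, Nonlinearity **12**, 1601 (1999); **15**, 1343 (2002); **17**, 207 and 229 (2004).
3. M. Herrmann and K. Matthies, *Stability of high-energy solitary waves in Fermi–Pasta–Ulam–Tsingou chains*, arXiv:1709.00948.
4. H. Xu, J. Cuevas-Maraver, P. G. Kevrekidis and A. Vainchtein, *An energy-based stability criterion for solitary traveling waves in Hamiltonian lattices*, arXiv:1711.03330.
5. H. Duran, H. Xu, P. G. Kevrekidis and A. Vainchtein, *Unstable dynamics of solitary traveling waves in a lattice with long-range interactions*, arXiv:2103.07490.
6. S. Flach, Y. Zolotaryuk and K. Kladko, Phys. Rev. E **59**, 6105 (1999).
7. A. V. Savin, Y. Zolotaryuk and J. C. Eilbeck, Physica D **138**, 267 (2000).
8. A. Comech and D. Pelinovsky, Comm. Pure Appl. Math. **56**, 1565 (2003).
9. A. Comech, S. Cuccagna and D. Pelinovsky, *Nonlinear instability of a critical traveling wave in the generalized Korteweg–de Vries equation*, arXiv:math/0609010.
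10. M. Ohta, J. Funct. Anal. **261**, 90 (2011); M. Maeda, J. Funct. Anal. **263**, 511 (2012).
11. J. Yang, B. A. Malomed and D. J. Kaup, Phys. Rev. Lett. **83**, 1958 (1999).
12. D. E. Pelinovsky and J. Yang, Proc. R. Soc. A **458**, 1469 (2002).
13. O. Costin, *Asymptotics and Borel Summability* (CRC Press, 2008).
14. V. V. Kozlov and S. D. Furta, *Asymptotic Solutions of Strongly Nonlinear Systems of Differential Equations* (Springer, 2013).
15. R. L. Pego and M. I. Weinstein, Comm. Math. Phys. **164**, 305 (1994).
16. R. L. Pego and M. I. Weinstein, Phil. Trans. R. Soc. A **340**, 47 (1992).
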